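# Absence of a semimetal phase for disordered, interacting Majorana-Weyl fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that rare regions destroy the thermal Hall semimetal of a three-dimensional $p_x+ip_y$ superconductor at any disorder strength. That evidence, like the instanton theory behind it, concerns free quasiparticles. We prove that the semimetal is destroyed in the presence of finite-range interactions of any strength, when the local couplings carry arbitrarily weak independent Gaussian disorder. The proof rests on a many-body inequality that follows from fermion parity: a small entropy density forces a definite amount of slow local noise. For disorder strength $W$, semimetallic scaling must fail below a temperature $\exp[-O(1/W^2)]$, with an explicit constant in the exponent. The inequality also excludes every critical point with vanishing entropy and super-Ohmic power-law noise. Without interactions we obtain an explicit lower bound on the zero-energy density of states in class D. When only the chemical potential is random, we prove that the free density of states cannot vanish as a power of energy anywhere in the phase diagram.

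## I. Introduction

The quasiparticles of a three-dimensional spinless $p_x+ip_y$ superconductor are Majorana-Weyl fermions. They form a thermal Hall semimetal (ThSM), with density of states (DOS) $\rho(E)\sim E^2$ and entropy density $s\sim T^3$. Weak disorder is perturbatively irrelevant at such nodes [1]. Wilson, Pixley, Goswami and Das Sarma [2] nevertheless found numerically that a random chemical potential produces an exponentially small $\rho(0)$. It removes the ThSM and rounds the singularities at its boundaries. Their Hamiltonian was quadratic, and they left fluctuations of the order parameter open.

For ordinary Weyl semimetals this mechanism was proposed in Ref. [3], observed numerically in Ref. [4] and disputed in Ref. [5]. Wilson [6] recently computed the instanton and its fluctuation determinant for a single cone and found a nonzero prefactor. For scalar potentials there are also lower bounds on the DOS [7,8]. The standard rigorous bound [7] uses the monotone dependence of levels on the potential, which fails in a superconductor.

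All of these are single-particle results, and the review [9] explicitly sets interactions aside. With interactions, the known rigorous results establish stability. Mastropietro showed that a lattice Weyl semimetal survives weak short-range interactions, even together with a weak quasiperiodic potential, and left random disorder as an open question [10].

Here we treat random couplings and interactions together, without assuming quasiparticles. The starting point is the familiar link between impurity level crossings and fermion parity [11]. We combine it with quasi-adiabatic continuation [12], applied to a Gibbs state with no gap assumption.

Section II summarizes the results and Sec. III defines the models. Section IV proves the many-body inequality, and Sec. V applies it to the semimetal and its critical points. Section VI treats the free DOS, and Sec. VII discusses the scope. The appendices contain two of the proofs.

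## II. Main results

Consider the model of Ref. [2], with hopping $t$, pairing $\Delta$ and chemical potential $\mu$. Add a nearest-neighbor interaction $U$, and Gaussian disorder of strength $W$ in each local coupling. Put

$$b^2=\mu^2+6t^2+\Delta^2+\tfrac32U^2,\qquad p=c_0\,e^{-(b+W)^2/2W^2},\tag{1}$$

where $c_0$ is a number given in Sec. III. The following statements hold for every $W>0$.

1. **Slow noise (Theorem 1).** Let $\nu(d\omega)$ be the disorder-averaged equilibrium noise spectrum of the local terms in the Hamiltonian. For any $U$, temperature and volume with $s\le cp$,
$$\int\frac{\nu(d\omega)}{\omega^2+T^2}\,\frac{\lambda^2}{\omega^2+\lambda^2}\ \ge\ 10^{-5}\frac{p}{W^2},\qquad \lambda\propto s^{1/3}.$$
The frequency window closes as the entropy vanishes, while the right side stays fixed.

2. **No interacting semimetal (Corollary 1).** ThSM scaling cannot hold below a temperature of order $e^{-(b+W)^2/4W^2}$.

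3. **Residual DOS (Theorem 2).** Without quartic terms, the broadened DOS at zero energy is at least $p/(14\pi W)$, however small the broadening.

4. **Random chemical potential alone (Theorem 3).** For exactly the Gaussian model of Ref. [2], $\int\rho(dE)/|E|=\infty$ for every $\mu$.

The first two are our main results. Theorems 1 and 2 hold for general finite-range models in any dimension.

## III. Model and method

### A. Hamiltonian and disorder

Take a finite subset of $\mathbb Z^d$, or a torus, with finitely many fermion modes per site. Distances are measured in the sup norm. In terms of Majorana operators, with $\gamma_j^2=1$,

$$H=\sum_\alpha J_\alpha O_\alpha .\tag{2}$$

The $O_\alpha$ are distinct even Hermitian monomials with $O_\alpha^2=1$. Each has diameter at most $\ell_0$, a positive integer, and overlaps at most $D$ terms, itself included. The couplings are independent, and some may be nonrandom. They satisfy $\mathbb E|J_\alpha|\le J_*$, where $\mathbb E$ is the disorder average.

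We mark a nonempty set $\mathcal X$ of Majoranas, with at most one per site and at most one in any term. For $j\in\mathcal X$, let $\mathbf J_j\in\mathbb R^k$ collect the couplings of the $k\ge2$ terms that contain $\gamma_j$.

**Assumption A.** There are $p\in(0,1]$ and $r\in(0,J_*]$ such that the law of each $\mathbf J_j$ is at least $p$ times the uniform law on the ball $|\mathbf J|\le r$.

The probability $p$ may be arbitrarily small. Nothing is assumed about the size of the interactions relative to the hopping.

The superconductor of Sec. II has the clean Bogoliubov-de Gennes (BdG) matrix

$$h(\mathbf k)=\Big(2t\sum_{i=1}^3\cos k_i-\mu\Big)\tau_3+\Delta(\sin k_1\,\tau_1+\sin k_2\,\tau_2)\tag{3}$$

and the Hamiltonian

$$H=\frac12\sum_{\mathbf k}\psi_{\mathbf k}^\dagger h(\mathbf k)\psi_{\mathbf k}+U\sum_{\langle xy\rangle}\big(n_x-\tfrac12\big)\big(n_y-\tfrac12\big)+\frac W2\sum_\alpha g_\alpha O_\alpha .\tag{4}$$

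Here $\psi_{\mathbf k}$ is the Nambu spinor, $c_x=(\gamma_x+i\gamma_x')/2$, and the $g_\alpha$ are independent standard Gaussians. The last sum contains:

- the on-site terms $i\gamma_x\gamma'_x=2n_x-1$, which give a random potential of standard deviation $W$;
- the four bilinears on each bond, which give random hopping and pairing;
- the products $(2n_x-1)(2n_y-1)$ on each bond.

On a torus of even side at least 4, mark $\gamma_x$ on one sublattice. Then $k=19$, or $k=13$ if all quartic terms are omitted. The Brillouin-zone average of $h^2$ is $\mu^2+6t^2+\Delta^2$, so $|\mathbb E\mathbf J_j|=b/2$. Bounding the Gaussian density from below on the ball of radius $r=W/2$ gives Assumption A with $p$ as in Eq. (1). The constant $c_0$ is $(2\pi)^{-k/2}$ times the volume of the unit $k$-ball.

### B. Entropy and local noise

Let $\Omega=e^{-H/2T}/\sqrt{\operatorname{Tr}e^{-H/T}}$, so that $\Omega^2$ is the Gibbs state. Write $E_a$ and $w_a$ for its energies and weights, $S$ for its von Neumann entropy, and

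$$s=\mathbb E S/|\mathcal X|.$$

The noise spectrum of an observable $B$ is

$$\nu_B=\sum_{a,a'}w_{a'}\,\big|\langle a|B-\langle B\rangle|a'\rangle\big|^2\,\delta_{E_a-E_{a'}}.$$

We measure its slow part by

$$F_B(\lambda)=\int\frac{\nu_B(d\omega)}{\omega^2+T^2}\,\frac{\lambda^2}{\omega^2+\lambda^2}.\tag{5}$$

This is a thermally regularized fidelity susceptibility, cut off at frequency $\lambda$. It increases with $\lambda$ and is a nonnegative quadratic form in $B$.

Set $\nu_j=\sum_{\alpha\ni j}\mathbb E\nu_{O_\alpha}$ and $F_j=\sum_{\alpha\ni j}\mathbb EF_{O_\alpha}$. Let $\nu$ and $F$ be their averages over $j\in\mathcal X$. The total mass of $\nu$ is at most $D$.

### C. The parity loop

Suppose $\mathbf J_j$ is uniform in the ball. Choose $\mathbf J'$ uniformly among the vectors orthogonal to $\mathbf J_j$ and of the same length. Let $H_\theta$ be $H$ with $\mathbf J_j$ replaced by

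$$\mathbf J(\theta)=\mathbf J_j\cos\theta+\mathbf J'\sin\theta,\qquad0\le\theta\le\pi.\tag{6}$$

For every $\theta$ this vector is again uniform in the ball, and $|\partial_\theta\mathbf J|\le r$. Conjugation by $\gamma_j$ reverses exactly the terms that contain $\gamma_j$. Hence

$$H_\pi=\gamma_jH_0\gamma_j.\tag{7}$$

The path therefore closes up to an *odd* operator. If there is little slow noise, the Gibbs state can also be carried along it by a local *even* unitary. The product of the two is a local odd operator that nearly preserves the state, and many such operators imply a large entropy.

## IV. Non-perturbative effects with interactions

**Theorem 1.** There are constants $c,C>0$, depending only on $d,\ell_0,D$, with the following property. Under Assumption A, in any finite volume and at any $T>0$ for which $s\le cp$,

$$F(\lambda)\ \ge\ 4\times10^{-6}\,\frac p{r^2}\qquad\text{for all }\lambda\ge CJ_*s^{1/d}.\tag{8}$$

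Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert-Schmidt norm, so $\|\Omega\|_2=1$.

### A. Transport of the Gibbs state

**Lemma 1.** Let $m\ge9$ be an integer and $\lambda_m=4eDJ_*/m$. Let $\mathbf J_j$ be uniform in the ball, with all other couplings following their original law. There is a random odd unitary $Y_j$, supported within distance $m\ell_0$ of $j$, such that $\varepsilon_j=\|[Y_j,\Omega]\|_2$ has mean at most

$$\pi\sqrt{5r^2F_j(\lambda_m)/p}+\tfrac1{64}.\tag{9}$$

Here $F_j$ refers to the original ensemble.

*Proof.* Write $\lambda=\lambda_m$, $B=\partial_\theta H_\theta$ and $\omega=E_a-E_{a'}$. In an eigenbasis of $H_\theta$,

$$(\partial_\theta\Omega)_{aa'}=(B-\langle B\rangle)_{aa'}\,\frac{\sqrt{w_a}-\sqrt{w_{a'}}}{\omega},$$

where the quotient means $-\sqrt{w_a}/2T$ at $\omega=0$. Define the even Hermitian operator

$$K=\frac12\int_{-1/\lambda}^{1/\lambda}\operatorname{sgn}(\tau)\,(1-\lambda|\tau|)\,e^{iH_\theta\tau}Be^{-iH_\theta\tau}\,d\tau.\tag{10}$$

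Its matrix elements are $iB_{aa'}[1-\operatorname{sinc}(\omega/\lambda)]/\omega$, with $\operatorname{sinc}x=(\sin x)/x$. Therefore

$$\big(\partial_\theta\Omega-i[K,\Omega]\big)_{aa'}=\operatorname{sinc}(\omega/\lambda)\,(\partial_\theta\Omega)_{aa'}.$$

We have $\operatorname{sinc}^2(\omega/\lambda)\le2\lambda^2/(\omega^2+\lambda^2)$ and

$$\frac{(\sqrt{w_a}-\sqrt{w_{a'}})^2}{\omega^2}\le\frac{\max(w_a,w_{a'})}{\max(\omega^2,4T^2)}\le\frac54\,\frac{w_a+w_{a'}}{\omega^2+T^2}.$$

Summing over $a,a'$ and applying Cauchy-Schwarz to the form $F_B$ gives

$$\|\partial_\theta\Omega-i[K,\Omega]\|_2^2\le5F_B(\lambda)\le5r^2\sum_{\alpha\ni j}F_{O_\alpha}(\lambda).\tag{11}$$

At each $\theta$, the law of the couplings is at most $1/p$ times the original law. The mean of (11) is thus at most $5r^2F_j(\lambda)/p$.

Define $K^{\rm loc}$ by (10), keeping in $H_\theta$ only the terms supported within distance $m\ell_0$ of $j$. Appendix A shows that, for $|\tau|\le1/\lambda$, this truncation changes each evolved $O_\alpha$ by at most $2^{1-m}$ in mean norm. The weight in (10) has absolute integral $1/(2\lambda)$, so

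$$\mathbb E\|K-K^{\rm loc}\|\le\frac{Dr}{2\lambda}\,2^{1-m}\le\frac{m2^{-m}}{4e}<\frac1{128\pi}.\tag{12}$$

Solve $\partial_\theta\mathcal U=iK^{\rm loc}\mathcal U$ with $\mathcal U_0=1$, and put $Y_j=\gamma_j\mathcal U_\pi$. This operator is odd and has the stated support. By (7),

$$\varepsilon_j=\|\mathcal U_\pi^\dagger\Omega_\pi\mathcal U_\pi-\Omega_0\|_2\le\int_0^\pi\Big(\|\partial_\theta\Omega-i[K,\Omega]\|_2+2\|K-K^{\rm loc}\|\Big)d\theta .$$

Taking the mean and using (11) and (12) gives (9). ∎

### B. Entropy of nearly conserved odd operators

**Lemma 2.** Let $\Omega^2$ be a state that commutes with fermion parity, with $\Omega\ge0$ and entropy $S$. Let $Y_1,\dots,Y_M$ be odd unitaries with disjoint supports, and set $\varepsilon_i=\|[Y_i,\Omega]\|_2$. Then

$$S\ \ge\ \frac{\ln2}{8}\sum_{i=1}^M(1-8\varepsilon_i).\tag{13}$$

*Proof.* We first round each $Y_i$ to a Majorana operator, using a random threshold as in Connes' argument [13]. For almost every $\phi$,

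$$\Gamma_i=\operatorname{sgn}\big(e^{i\phi}Y_i+e^{-i\phi}Y_i^\dagger\big)$$

is an odd Hermitian involution with support inside that of $Y_i$. For uniform $\phi$, two eigenvalues $y,y'$ of $Y_i$ at angular distance $\vartheta$ receive opposite signs with probability $\vartheta/\pi\le|y-y'|/2$. In an eigenbasis of $Y_i$, Cauchy-Schwarz gives

$$\mathbb E_\phi\|[\Gamma_i,\Omega]\|_2^2\le2\sum_{a,a'}|\Omega_{aa'}|^2|y_a-y_{a'}|\le2\varepsilon_i.$$

For each $i$, fix a $\phi$ that satisfies this bound. The resulting $\Gamma_i$ anticommute.

Regard $\Omega$ as a unit vector in the doubled Hilbert space. Its marginals are $\Omega^2$ and $\overline{\Omega^2}$, and its relative entropy with respect to their product is $2S$. The involutions $\Gamma_i\otimes\overline{\Gamma_i}$ commute, so they can be measured jointly, with outcomes $\sigma_i=\pm1$.

In the state $\Omega$, the probability of $\sigma_i=-1$ is

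$$\delta_i=\tfrac14\|[\Gamma_i,\Omega]\|_2^2\le\varepsilon_i/2.$$

In the product state, with $\Gamma_I=\prod_{i\in I}\Gamma_i$, each outcome string has probability

$$2^{-M}\sum_I\Big(\prod_{i\in I}\sigma_i\Big)\,|\operatorname{Tr}\Omega^2\Gamma_I|^2\le2^{-M/2}.\tag{14}$$

To see the bound, note that terms with odd $|I|$ vanish by parity. Take all $I$ if $M$ is even, and only even $|I|$ if $M$ is odd. These $\Gamma_I$ form an orthogonal unitary basis of a full matrix algebra of size $2^{\lfloor M/2\rfloor}$. The sum of the squared expectations is that size times the purity of the reduced state, so it is at most $2^{M/2}$.

Measurement cannot increase relative entropy, and Shannon entropy is subadditive. With $h_2$ the binary entropy, it follows that

$$2S\ge\tfrac M2\ln2-\sum_ih_2(\delta_i).$$

Finally, $h_2(\delta)\le2\ln2\,\sqrt\delta$ [14] and $\sqrt{2\varepsilon}\le\frac14+2\varepsilon$. These give (13). ∎

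### C. Proof of Theorem 1

Set $q_m=\frac12(4m\ell_0+1)^{-d}$. Let $m$ be the largest integer with $q_m\ge50s$, and write $q=q_m$. If $c$ is small enough, the condition $s\le cp$ ensures that $m\ge9$ and

$$q\le2^dq_{m+1}<50\cdot2^ds\le p.$$

Maximality of $m$ also gives $\lambda_m\le CJ_*s^{1/d}$.

Since $q\le p$, the disorder can be sampled as follows. Declare each $j\in\mathcal X$ *active*, independently with probability $q$. If $j$ is active, draw $\mathbf J_j$ uniformly from the ball. Otherwise draw it from the normalized remainder of its law.

Call an active $j$ *isolated* if no other active Majorana lies within distance $2m\ell_0$. By a union bound, $j$ is active and isolated with probability at least $q/2$. The operators $Y_j$ of the isolated Majoranas have disjoint supports. Lemma 2 therefore gives, in every sample,

$$S\ge\frac{\ln2}8\Big(\#\{\text{isolated active }j\}-8\sum_{j\text{ active}}\varepsilon_j\Big).$$

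Let $\bar\varepsilon$ be the average over $j$ of $\mathbb E[\varepsilon_j\mid j\text{ active}]$. Then

$$\frac q{50}\ge s\ge\frac{\ln2}8\,q\Big(\frac12-8\bar\varepsilon\Big),$$

which forces $\bar\varepsilon>1/32$.

Conditioned on $j$ being active, the couplings have the law used in Lemma 1. That lemma and the concavity of the square root give

$$\pi\sqrt{5r^2F(\lambda_m)/p}\ \ge\ \tfrac1{32}-\tfrac1{64}.$$

Since $(5\pi^2\cdot64^2)^{-1}>4\times10^{-6}$ and $F$ increases with $\lambda$, Eq. (8) follows. ∎

## V. Loss of the semimetal and avoided quantum criticality

In this section we use units with $J_*=1$ and take $T\le1$. We say that the noise has *exponent $a$* at temperature $T$ if

$$\nu([-\omega,\omega])\le K_0\,\omega^a\qquad\text{for all }\omega\ge T.\tag{15}$$

For quasiparticles with $\rho(E)\sim|E|^y$, counting two-quasiparticle excitations gives $a=2y+2$. The scaling regimes of Ref. [2] therefore correspond to the following values, before multifractal corrections.

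| Regime | $y$ | $a$ |
|---|---|---|
| ThSM | 2 | 6 |
| Anisotropic point between ThSM and band insulator | 3/2 | 5 |
| Perturbative ThSM-metal critical point | 1 | 4 |
| Metal (Ohmic noise) | 0 | 2 |

This counting only serves to interpret the next result.

**Corollary 1.** Suppose Assumption A holds.

(i) If $s\to0$ as $T\to0$, then (15) cannot hold at all small $T$ with a fixed $K_0$ and any fixed $a>2$.

(ii) In $d=3$, suppose that ThSM scaling holds at temperature $T$, meaning $s\le K_0T^3$ and (15) with $a=6$. Then $T\ge c'\sqrt p$, where $c'$ depends only on $K_0,\ell_0,D$.

All constants are independent of the volume, so the thermodynamic limit may be taken first.

*Proof.* Suppose $s\le cp$, and put $\lambda=\max(T,Cs^{1/d})$. Frequencies $|\omega|\le T$ contribute at most $K_0T^{a-2}$ to $F(\lambda)$. The shell between $\omega=2^nT$ and $2\omega$ contributes at most

$$\min\{D,K_0(2\omega)^a\}\;\omega^{-2}\min\{1,\lambda^2/\omega^2\}.$$

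Summing over $n\ge0$ gives $F(\lambda)\le C'\lambda^{a-2}$ for $2<a<4$, and $F(\lambda)\le C'\lambda^2$ for $a>4$.

Because $\nu$ has bounded mass, (15) implies the same bound with any smaller positive exponent. In case (i) we therefore have $F(\lambda)\to0$, which contradicts (8).

In case (ii), Eq. (8) gives $C''T^2\ge p/r^2\ge p$. If instead $s>cp$, then $T>(cp/K_0)^{1/3}\ge c'\sqrt p$ directly. ∎

For the superconductor (4), ThSM scaling thus fails at every temperature below

$$T_0=c''\exp\!\Big[-\frac{(b+W)^2}{4W^2}\Big],\tag{16}$$

whatever the value of $U$. Part (i) shows that a critical regime with vanishing entropy and $a>2$ can only be a crossover.

The entropy hypothesis cannot be dropped. Consider decoupled triples of Majoranas, two triples per site, with Gaussian couplings on the three bilinears of each triple. Each triple acts as a spin in a random field $\mathbf J\in\mathbb R^3$. Its noise lies at frequencies $\pm2|\mathbf J|$, apart from an elastic weight of at most $\operatorname{sech}^2(|\mathbf J|/T)$ per operator. Thus (15) holds with $a=3$. But each triple also has an exact Majorana zero mode, so $s$ does not vanish.

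## VI. Density of states of BdG quasiparticles

### A. Disorder in all couplings

For a quadratic Hamiltonian the parity loop can be evaluated exactly. Write $H=\frac i4\sum_{j,l}A_{jl}\gamma_j\gamma_l$ with $A$ real and antisymmetric, and let $R=(\eta-A)^{-1}$. The averaged local DOS at zero energy, with Lorentzian broadening $\eta$, is $\rho_l(\eta)=\mathbb ER_{ll}/\pi$.

**Theorem 2.** Under Assumption A, for each marked $j$ and all $0<\eta\le r$,

$$\rho_j(\eta)+\sum_{l\sim j}\rho_l(\eta)\ \ge\ \frac p{2\pi r},\tag{17}$$

where $l$ runs over the $k$ Majoranas coupled to $j$.

*Proof.* Let $A'$ be $A$ with row and column $j$ deleted, and let $R'=(\eta-A')^{-1}$. Both $R$ and $R'$ have positive definite symmetric parts.

Along the loop (6), row $j$ of $A$ is a vector $u(\theta)$ of length at most $2r$. So is $v=\partial_\theta u$. Define

$$\mathsf M(\theta)=\eta\,\mathbb 1+\begin{pmatrix}u^TR'u&u^TR'v\\ v^TR'u&v^TR'v\end{pmatrix}.$$

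Schur complementation gives $R_{jj}=1/\mathsf M_{11}$. The block of $R$ that omits $j$ is $R'-R'uu^TR'/\mathsf M_{11}$, and hence

$$\eta+v^TRv=\det\mathsf M/\mathsf M_{11}.$$

Changing $\theta$ conjugates $\mathsf M$ by a rotation. If $\mathsf M_s$ is its symmetric part, the angular average of $1/\mathsf M_{11}$ is $(\det\mathsf M_s)^{-1/2}$. Also $\det\mathsf M\ge\det\mathsf M_s$. Therefore

$$\langle R_{jj}\rangle_\theta\,\langle\eta+v^TRv\rangle_\theta\ge1.\tag{18}$$

Put $Z=\langle R_{jj}+\sum_{l\sim j}R_{ll}\rangle_\theta$. Since $v^TRv\le4r^2\sum_{l\sim j}R_{ll}$ and $\eta\le r$, Eq. (18) gives $rZ+r^2Z^2\ge1$. Thus $Z\ge1/(2r)$ on every loop, whatever the other couplings are. Averaging over loops and using Assumption A proves (17). ∎

In the model (4) without quartic terms, the left side of (17) covers both Majoranas on seven sites. With the DOS normalized to one as in Ref. [2], translation invariance gives

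$$\rho_\eta(0)\ \ge\ \frac{c_0}{14\pi W}\,e^{-(b+W)^2/2W^2},\qquad0<\eta\le W/2.\tag{19}$$

If the infinite-volume DOS is continuous at zero, $\rho(0)$ obeys the same bound. This floor overtakes $E^2$ at the same exponential scale as (16).

### B. Random chemical potential alone

A random potential by itself does not satisfy Assumption A. For free quasiparticles, a different argument applies.

**Theorem 3.** Let $\mathcal H=h+V\tau_3$ on $\mathbb Z^3$, with $t,\Delta\ne0$ and independent centered Gaussian $V_x$ of variance $W^2>0$. For every $\mu$, the averaged DOS measure satisfies $\int\rho(dE)/|E|=\infty$.

In particular, none of the laws $E^2$, $|E|^{3/2}$ and $|E|$ persists to zero energy. The proof, in Appendix B, shows that a finite integral would forbid every single-site level crossing. Disorder would then drop out of the averaged Green's function, which is incompatible with the band structure (3).

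## VII. Discussion and conclusion

The instability found numerically in Ref. [2] does not depend on a mean-field description. Take any translation-invariant finite-range model, possibly with an order parameter represented by extra finite-dimensional local degrees of freedom. Arbitrarily weak Gaussian disorder in its local couplings excludes semimetallic scaling as $T\to0$. This contrasts with the stability of the interacting Weyl semimetal to weak quasiperiodic potentials [10].

The results have three limits.

- Theorems 1 and 2 need disorder in every term that contains a marked Majorana. For a random potential alone we treat only $U=0$, and Theorem 3 is weaker than $\rho(0)>0$.
- Equations (16) and (19) are lower bounds. We do not claim that their exponents are optimal for this lattice model.
- With interactions we bound the local noise, not the tunneling DOS. We do not decide whether the low-temperature state conducts heat.

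## Appendix A: Locality with unbounded couplings

We need a Lieb-Robinson bound in its self-avoiding form [15], and include the derivation.

For a set $\mathcal A$ of terms, let $O^{\mathcal A}_\alpha(\tau)$ be $O_\alpha$ evolved with those terms only. Put $f^{\mathcal A}_\beta(\tau)=\|[O_\beta,O^{\mathcal A}_\alpha(\tau)]\|$, and write $\beta\sim\beta'$ when two terms overlap. For $\mathcal A'\subset\mathcal A$ and $\tau\ge0$, Duhamel's formula gives

$$\|O_\alpha^{\mathcal A}(\tau)-O_\alpha^{\mathcal A'}(\tau)\|\le\sum_{\beta\in\mathcal A\setminus\mathcal A'}|J_\beta|\int_0^\tau f_\beta^{\mathcal A'}.\tag{A1}$$

Now obtain $\mathcal A'$ by removing all terms that overlap a given $\beta$. The remaining terms commute with $O_\beta$, so

$$f_\beta^{\mathcal A}(\tau)\le2\cdot\mathbf 1_{\beta\sim\alpha}+2\sum_{\beta'\in\mathcal A,\ \beta'\sim\beta}|J_{\beta'}|\int_0^\tau f^{\mathcal A'}_{\beta'}.\tag{A2}$$

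Apply (A1) to the truncation in Lemma 1 and iterate (A2). A removed term never returns. The error is therefore at most

$$\sum_n\frac{(2|\tau|)^n}{n!}\sum_{\beta_1\sim\cdots\sim\beta_n\sim\alpha}|J_{\beta_1}\cdots J_{\beta_n}|,$$

where the $\beta_i$ are distinct and $\beta_1$ is not contained in the ball of radius $m\ell_0$. Negative times are treated identically.

Such a chain has $n\ge m$, and there are at most $D^n$ chains of length $n$. The couplings on the loop are bounded by $r\le J_*$, and the others are independent. Each product thus has mean at most $J_*^n$. For $|\tau|\le m/(4eDJ_*)$, the mean error is at most

$$\sum_{n\ge m}\frac{(m/2e)^n}{n!}\le\sum_{n\ge m}2^{-n}=2^{1-m}.$$

## Appendix B: Proof of Theorem 3

Suppose $\int\rho(dE)/|E|<\infty$. By dominated convergence and Cauchy-Schwarz for spectral measures, the $2\times2$ blocks of $(\mathcal H-i\eta)^{-1}$ have limits $G_{xy}$ as $\eta\downarrow0$. The convergence holds almost surely, and also in mean norm, uniformly in $x,y$. The limits satisfy $\mathcal HG=1$ and $G_{xy}^\dagger=G_{yx}$.

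At fixed $\eta$, each column of the resolvent has norm at most $1/\eta$. The uniform convergence therefore gives

$$\mathbb E\|G_{xy}\|\to0\qquad(|x-y|\to\infty).\tag{B1}$$

**Step 1: $G_{xx}=0$ almost surely.** In the Majorana basis, $(\mathcal H-i\eta)^{-1}=iR$. Schur complementation gives

$$R_{xx}=[\Sigma+(V_x+u)\epsilon]^{-1},\qquad\operatorname{tr}R_{xx}=\frac{\operatorname{tr}\Sigma}{\det\Sigma+(V_x+u)^2}.$$

Here $\epsilon$ is a unit antisymmetric matrix, $\Sigma$ is real symmetric and positive definite, and $u$ is real. Both $\Sigma$ and $u$ depend only on $\eta$ and the other potentials.

The limit of $R_{xx}$ is antisymmetric. If it is nonzero it is invertible, so $\Sigma\to0$ and $u$ tends to a finite $u_0$. This last event does not depend on $V_x$. On it, the inequality $\operatorname{tr}\Sigma\ge2\sqrt{\det\Sigma}$ gives

$$\liminf_{\eta\to0}\mathbb E_{V_x}\operatorname{tr}R_{xx}\ge2\pi P(-u_0)>0,$$

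where $P$ is the Gaussian density. But our hypothesis implies

$$\mathbb E\operatorname{tr}R_{xx}=2\int\frac{\eta\,\rho(dE)}{E^2+\eta^2}\to0.$$

By Fatou's lemma the event has probability zero.

**Step 2: disorder drops out of the average.** Fix $y$, and let $G^\zeta$ be the Green's function with $V_y$ shifted by $\zeta$. The shifted law is equivalent to the original one, so $G^\zeta$ also exists and has zero diagonal blocks.

The resolvent identity reads $G^\zeta_{xz}=G_{xz}-\zeta G_{xy}\tau_3G^\zeta_{yz}$. Setting $x=y$ shows that $G_{yz}$ does not depend on $V_y$, and by taking adjoints neither does $G_{xy}$. Hence

$$G^\zeta_{xz}=G_{xz}-\zeta X_{xz},\qquad X_{xz}=G_{xy}\tau_3G_{yz}.\tag{B2}$$

It follows that $X_{xx}=0$. It also follows that $X_{xz}$, like $G_{xz}$, does not depend on $V_x$. Since $G_{xz}$ is affine in the symmetric variable $V_y$, with slope $-X_{xz}$, we have

$$\mathbb E|V_y|\;\mathbb E\|X_{xz}\|\le\mathbb E\|G_{xz}\|.$$

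So $X$ also obeys (B1).

Now average the equations $\mathcal HG=1$ and $(\mathcal HX)_{xz}=\delta_{xy}\tau_3G_{yz}$. The terms containing $V_x$ have mean zero, which leaves

$$h\,\mathbb EG=1,\qquad(h\,\mathbb EX)_{xz}=\delta_{xy}\tau_3\,\mathbb EG_{yz}.$$

The function $h(\mathbf k)^{-1}$ is integrable, so its Fourier transform $G^0$ decays. Decaying solutions are unique. Indeed, a bounded solution of $h\psi=0$ has Fourier support on the finitely many nodes. It is then a finite sum of plane waves with polynomial coefficients, which decays only if it vanishes.

Thus $\mathbb EG=G^0$ and $\mathbb EX_{xz}=G^0_{xy}\tau_3G^0_{yz}$. Setting $z=x$ gives

$$G^0_{xy}\tau_3G^0_{yx}=0\qquad\text{for all }x,y.\tag{B3}$$

**Step 3: the clean model violates (B3).** For $x-y=(0,0,n)$, the pairing terms integrate to zero and $G^0_{xy}=\kappa_n\tau_3$. The real numbers $\kappa_n$ are the Fourier coefficients of $\varphi(2t\cos k_3-\mu)$, where

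$$\varphi(M)=\int\frac{d^2k}{(2\pi)^2}\frac{\xi}{\mathcal E^2},$$

with $\xi=M+2t(\cos k_1+\cos k_2)$ and $\mathcal E^2=\xi^2+\Delta^2(\sin^2k_1+\sin^2k_2)$.

By (B3) every $\kappa_n$ vanishes. So $\varphi=0$ almost everywhere on a closed interval of length $4|t|$. For $|M|>4|t|$ the integrand has a fixed sign. The interval therefore lies in $[-4|t|,4|t|]$ and contains $0$.

For $0<|M|<4|t|$ the function $\varphi$ is smooth, with

$$\varphi'(M)=\int\frac{d^2k}{(2\pi)^2}\Big(\frac1{\mathcal E^2}-\frac{2\xi^2}{\mathcal E^4}\Big).$$

At $M=0$, the energy $\mathcal E$ vanishes only at $(0,\pi)$ and $(\pi,0)$. At distance $q$ from these points, $\xi=M+O(q^2)$ and $\mathcal E^2\asymp M^2+q^2$. As $M\to0$, the integral of the first term diverges logarithmically and that of the second stays bounded. Hence $\varphi'(M)\to+\infty$ from either side, a contradiction. ∎
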